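# Sharp front asymptotics for the nonlocal Fisher–KPP free boundary problem in every dimension, without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free boundary model of Cao, Du, Li and Li has so far been posed on intervals and balls. We extend it to general ranges in $\mathbb R^N$ and prove well-posedness and a spreading–extinction dichotomy. For every kernel with finite spreading speed, we prove that spreading solutions converge uniformly to the semi-wave, and we locate the free boundary up to $o(1)$. Its position in direction $e$ is $c_0t-(N-1)\kappa\ln t+\xi(e)+o(1)$ exactly when the kernel has a finite second moment. For accelerating fronts we find the exact rate under a mild tail condition, which cannot be omitted. The convergence theorem is new already for the original one-dimensional model.

## 1. Introduction

Throughout, $N\ge1$, $d,\mu>0$, and:

* $J$ is a bounded, continuous, radial probability density on $\mathbb R^N$ with $J(0)>0$.
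* $f\in C^2$, $f(0)=f(1)=0$, $f'(0)>0>f'(1)$, and $f(u)/u$ is nonincreasing for $u>0$.

Let $Z$ be a random vector with density $J$, and let $j$ be the density of its first coordinate $Z_1$. Write
$$a(s)=\mathbb P(Z_1>s),\quad \bar a(r)=\mathbb P(|Z|>r),\quad \nu=\tfrac{N-1}2,\quad \hat x=x/|x|.$$
The population density $u$ vanishes outside its range $\Omega(t)$ and satisfies
$$u_t=\mathcal N[u]:=dJ*u-du+f(u)\quad\text{in }\Omega(t).$$

In the model of Cao, Du, Li and Li [1] (see also [2] for $f=0$), $N=1$, $\Omega(t)=(g(t),h(t))$, and
$$h'=\mu\int_g^ha(h-x)u\,dx,\qquad g'=-\mu\int_g^ha(x-g)u\,dx .$$
In the radial model of Du and Ni [4], $\Omega(t)=B_{h(t)}$ and
$$h'=\mu Q_h[u],\qquad Q_R[u]:=\frac1{|\partial B_R|}\int_{B_R}u(x)\,\mathbb P(|x+Z|>R)\,dx.$$
Both models are well posed and obey a spreading–vanishing dichotomy. In both, spreading always occurs if $f'(0)\ge d$ [1, 4].

### 1.1 Previous results

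Du, Li and Zhou [3, Theorem 1.2] (see also [4, Proposition 1.4]) proved that the *semi-wave problem*
$$c_0\varphi'=d\,j*\varphi-d\varphi+f(\varphi)\ \ (s>0),\quad \varphi=0\ \ (s\le0),\quad\varphi(\infty)=1,\quad c_0=\mu\int_0^\infty a\varphi \tag{1.1}$$
has a monotone solution if and only if $\mathbb E|Z|<\infty$. The pair $(c_0,\varphi)$ is then unique, and $c_0>0$. For spreading solutions, the best results I know are these.

* $h(t)/t\to c_0$ if $\mathbb E|Z|<\infty$, and $h(t)/t\to\infty$ otherwise [3, 4].
* For $N=1$, the lag $c_0t-h(t)$ is bounded for thin enough tails, including $J\asymp|x|^{-1-\alpha}$ with $\alpha>2$. It has order $\ln t$ for $\alpha=2$ and order $t^{2-\alpha}$ for $1<\alpha<2$ [5].
* For $N=1$, exact acceleration rates are known for kernels with prescribed power or power-logarithmic tails [6]. A fractional analogue is in [7].
* For radial solutions with $N\ge2$, one has $c_0t-h(t)\asymp\ln t$ if $J$ has compact support. The order of acceleration is known for power tails [4].

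Du and Ni [4] note that their logarithmic estimate falls short of what is known for local diffusion [8]. They also leave open the lag for power tails when $N\ge2$.

For Fisher–KPP equations *without* a free boundary, expansions to $o(1)$ with a direction-dependent shift were obtained in [9] for the Laplacian and in [10] for compactly supported kernels.

### 1.2 The model on a general range

Put
$$\mathbf k(y)=\frac{\bar a(|y|)}{|\partial B_1|}\frac{y}{|y|^N}.$$
Then $J*u-u=-\operatorname{div}(\mathbf k*u)$, so $\mathbf k*u$ is the flux vector. The rate at which jumps cross a surface element at $x$ in the direction of its normal $n$ is
$$\Phi[u](x,n)=\mathbb E\Big[(Z\cdot n)^+\!\int_0^1\!u(x-\theta Z)\,d\theta\Big]=\int(n\cdot\mathbf k(y))^+u(x-y)\,dy=\max_{0\le\varrho\le u}n\cdot(\mathbf k*\varrho)(x).$$
The principle of [1] is that the front advances at $\mu$ times the outward flux. We therefore prescribe the normal velocity $\mu\Phi[u](x,n)$. The last expression for $\Phi$ lets us state this law without any boundary regularity, using the standard description of a front by reachable sets.

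All densities below are nonnegative and Borel, and on finite time intervals they are bounded with bounded support. A **$u$-path** is a Lipschitz curve $X$ with
$$\dot X=\mu(\mathbf k*\varrho)(t,X)\quad\text{a.e., for some measurable control }0\le\varrho\le u.$$

**Definition.** A pair $(u,\Omega)$ is a *solution* with data $(u_0,\Omega_0)$ if $\Omega(t)$ is the set of points reached at time $t$ by $u$-paths starting in $\Omega_0$, and
$$u(t,x)=u_0(x)+\int_0^t\mathbf 1_{\Omega(s)}(x)\,\mathcal N[u](s,x)\,ds .$$
The *arrival time* is $T(x)=\inf\{t:x\in\Omega(t)\}$.

### 1.3 New results

We assume that $u_0\ge0$ is continuous and that $\Omega_0=\{u_0>0\}$ is nonempty and bounded. We also assume that each point of $\partial\Omega_0$ is the vertex of an open truncated cone in $\Omega_0$.

**Theorem A.** *There is a unique global solution. In the settings of [1] and [4] it is the solution constructed there. Either $u\to0$ uniformly, or spreading occurs: $\bigcup_t\Omega(t)=\mathbb R^N$ and $u\to1$ locally uniformly. Spreading occurs if $f'(0)\ge d$ or if $\Omega_0$ contains a large enough ball.*

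Let $\omega_{N-1}$ be the volume of the unit ball of $\mathbb R^{N-1}$, with $\omega_0=1$. The flux out of a saturated ball is
$$F(R):=Q_R[1]=\frac{\mathbb E\,|B_R\setminus(B_R+Z)|}{|\partial B_R|}=\frac{\omega_{N-1}}{|\partial B_1|}\int_0^{2R}\bar a(r)\Big(1-\frac{r^2}{4R^2}\Big)^{\nu}dr. \tag{1.2}$$
It increases to $m:=\mathbb EZ_1^+=\int_0^\infty a$. When $m<\infty$, put $D(R)=m-F(R)$.

**Theorem B.** *Suppose $\mathbb E|Z|<\infty$. There is a function $H(t)$, independent of the data, with the following property. For every spreading solution there is a continuous $\xi:S^{N-1}\to\mathbb R$ such that*
$$\sup_{x\ne0}\big|u(t,x)-\varphi\big(H(t)+\xi(\hat x)-|x|\big)\big|\to0\qquad(t\to\infty),$$
*and, for every $\varepsilon>0$ and all large $t$,*
$$\{|x|<H(t)+\xi(\hat x)-\varepsilon\}\subset\Omega(t)\subset\{|x|<H(t)+\xi(\hat x)+\varepsilon\}.$$
*With the constants $\beta,\kappa>0$ of (3.2), the following expansions hold.*

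1. *If $\mathbb E|Z|^2<\infty$, then $H(t)=c_0t-(N-1)\kappa\ln t+\mathrm{const}+o(1)$.*
2. *If $\mathbb E|Z|^2=\infty$, then $\int_0^\infty D=\infty$ and*
$$H(t)=c_0t-(N-1)\kappa\ln t-(1+o(1))\frac{\beta}{c_0}\int_0^{c_0t}D(r)\,dr.$$

For the original model this says that $h(t)-c_0t$ and $g(t)+c_0t$ have finite limits if and only if $\int x^2J<\infty$. For radial data $\xi$ is constant. In general it is not, since translating the data by $b$ adds $b\cdot e$ to $\xi(e)$.

**Theorem C.** *Suppose $\mathbb E|Z|=\infty$. Put $p(r)=\mathbb P(r<|Z|\le2r)$, and assume that $p(r)>0$ for large $r$ and*
$$\bar a(r)\ln p(r)\to0\qquad(r\to\infty).\tag{1.3}$$
*Then every spreading solution satisfies*
$$T(x)\sim\frac1\mu\int_1^{|x|}\frac{dr}{F(r)}\qquad(|x|\to\infty).$$
*Without (1.3) this conclusion can fail.*

Condition (1.3) holds, for example, whenever $J$ lies between any two integrable powers of $|x|$ at infinity. For $J\sim\lambda|x|^{-N-\alpha}$, formula (1.2) gives these front positions, with explicit constants $C>0$ and $\mathrm B$ the Beta function.

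| Tail | Front position |
|---|---|
| $0<\alpha<1$ | $\sim\big[2^{-\alpha}\mu\lambda\omega_{N-1}\mathrm B(\frac{1-\alpha}2,\frac{N+1}2)\,t\big]^{1/\alpha}$ |
| $\alpha=1$ | $\sim\mu\lambda\omega_{N-1}\,t\ln t$ |
| $1<\alpha<2$ | $c_0t-(C+o(1))\,t^{2-\alpha}$ |
| $\alpha=2$ | $c_0t-((N-1)\kappa+C+o(1))\ln t$ |
| $\alpha>2$ | $c_0t-(N-1)\kappa\ln t+\xi(e)+o(1)$ |

The proof of Theorem B has three parts. We construct a curved front whose error is integrable in time under the first moment condition alone (Section 4). We prove uniform continuity in space and angle, although the equation does not smooth (Section 6). Finally we find a sequence of times along which the solution is a semi-wave in all directions at once, and we confine it between off-centre radial barriers (Section 7). The barriers follow Fife and McLeod [11], and Lemma 7.1 uses the sliding method [12].

## 2. Proof of Theorem A

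Let $\ell(r)=r(1+\ln^+(1/r))$. Since $|\nabla\mathbf k(y)|\le C(\bar a(|y|)|y|^{-N}+J(y))$,
$$\int_{B_L}|\mathbf k(y+z)-\mathbf k(y)|\,dy\le C_L\,\ell(|z|).\tag{2.1}$$
If $\|\mathbf k\|_1=\mathbb E|Z|$ is finite, this also holds with $L=\infty$. By Osgood's theorem, each control generates a flow of homeomorphisms, which depends continuously on the field. Hence the sets $\Omega(t)$ are open. They increase with $t$, because paths can be concatenated and $\varrho=0$ is allowed.

### Comparison

Let $\Omega_\pm(t)$, $t\ge t_0$, be increasing families of bounded open sets. Time derivatives are understood for a.e. $t$.

* $(u_+,\Omega_+)$ is a *supersolution* if $u_+$ is locally Lipschitz in $t$ within $\Omega_+$, satisfies $\partial_tu_+\ge\mathcal N[u_+]$ there, and all $u_+$-paths from $\Omega_+(t_0)$ stay in $\Omega_+(t)$.
* $(u_-,\Omega_-)$ is a *subsolution* if $u_-$ is locally Lipschitz in $t$, vanishes outside $\Omega_-(t)$, satisfies $\partial_tu_-\le\mathcal N[u_-]$ where $u_->0$, and every point of $\Omega_-(t)$ is reached by a $u_-$-path from $\Omega_-(t_0)$.

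A solution is both.

**Lemma 2.1.** *If $\overline{\Omega_-(t_0)}\subset\Omega_+(t_0)$ and $u_-\le u_+$ at time $t_0$, then $\Omega_-\subset\Omega_+$ and $u_-\le u_+$ at all later times.*

*Proof.* As long as $\Omega_-\subset\Omega_+$, we have $u_-\le u_+$. Indeed, $w=u_--u_+$ satisfies $w_t\le C\|w^+\|_\infty$ wherever $w>0$, and Gronwall's lemma applies. We call this *comparison on given domains*.

Let $A(t)\supset\Omega_-(t)$ be the set reached by $u_-$-paths from $\overline{\Omega_-(t_0)}$. It is compact, by Arzelà–Ascoli and the weak-\* compactness of the controls. Speeds are locally bounded, so the inclusion $A(t)\subset\Omega_+(t)$ persists for a short time whenever it holds. If it holds on $[t_0,t)$, then $u_-\le u_+$ there. So $u_-$-paths are $u_+$-paths, and the inclusion holds at time $t$. ∎

**Lemma 2.2.** *Let $u(t,\cdot)$ be radial and vanish outside $B_{R(t)}$, where $R\in C^1$ and $R'\ge0$. If $R'\ge\mu Q_R[u]$, then $u$-paths from $B_{R(t_0)}$ stay in $B_{R(t)}$. If $R'\le\mu Q_R[u]$, they reach every point of $B_{R(t)}$.*

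*Proof.* For fixed $z$, the map $(x,\theta)\mapsto x-\theta z$ is injective on $\{|x|=R,\ z\cdot x>0\}\times(0,1)$ and has Jacobian $z\cdot\hat x$. Its image meets $B_R$ in $\{y\in B_R:|y+z|>R\}$. Hence, for $|x|=R$,
$$\Phi[u](x,\hat x)=Q_R[u],\qquad \mathbf k*u(x)=Q_R[u]\,\hat x .$$
The second identity uses symmetry and the fact that $\hat x\cdot\mathbf k(x-y)\ge0$ for $y\in B_R$.

In the first case, (2.1) gives $(R-|X|)'\ge-C\ell(R-|X|)$ along a path, so $R-|X|$ never vanishes. In the second case choose $\vartheta(t)\in[0,1]$ with $R'=\vartheta\mu Q_R[u]$. The flow of the control $\vartheta u$ maps $\partial B_{R(t_0)}$ onto $\partial B_{R(t)}$, and so maps ball onto ball. ∎

The same argument applies at each endpoint of an interval. Thus the solutions of [1] and [4] are solutions in our sense.

### Existence

On given increasing domains, Picard iteration solves the integral equation for $u$. By comparison on given domains, the solution increases with the domains and satisfies $0\le u\le M_0:=\max(1,\|u_0\|_\infty)$.

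Start with $\Omega^0(t)=\Omega_0$. Let $u^n$ be the solution on $\Omega^n$, and let $\Omega^{n+1}(t)$ be the set reached by $u^n$-paths from $\Omega_0$. Both sequences increase. If $\varrho\le M_0$ is supported in $B_r$, then $|\mathbf k*\varrho|\le M_0r$. By induction, $\Omega^n(t)\subset B_{r(t)}$ with $r(t)=Ce^{\mu M_0t}$.

The limit $u=\lim u^n$ solves the integral equation on $\Omega=\bigcup_n\Omega^n$, and each point of $\Omega(t)$ is reached by a $u$-path. Conversely, suppose $x$ is reached at time $t$ with control $\varrho\le u$. The backward trajectories from $(t,x)$ with controls $\min(\varrho,u^n)$ converge to this path, so they start in the open set $\Omega_0$ for large $n$. Hence $x\in\Omega(t)$, and $(u,\Omega)$ is a solution.

For some $C_0>0$, every solution satisfies
$$u\le M_0,\qquad \limsup_{t\to\infty}\|u(t)\|_\infty\le1,\qquad u_t\ge dJ*u-C_0u\ \text{ in }\Omega(t).\tag{2.2}$$
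Fix $r_0$ with $J\ge J(0)/2$ on $B_{r_0}$. Applying (2.2) on $n$ successive time intervals gives the following.

**Chain principle.** Let $B^1,\dots,B^n\subset\Omega(t)$ be balls of radius $r$, with any two points of consecutive balls less than $r_0$ apart. If $u(t)\ge\eta>0$ on $B^1$, then $u(t+\tau)\ge\eta'$ on $B^n$, where $\eta'=\eta'(\eta,n,r,\tau)>0$.

In particular, $u(t+\tau)$ has a positive lower bound on each compact subset of $\Omega(t)$.

### Uniqueness

First, $\overline{\Omega_0}\subset\Omega(\tau)$ for every $\tau>0$. Let $x\in\partial\Omega_0$, and take a small ball $B$ inside a convex interior cone at $x$ and inside $B_{r_0}(x)$. The control $\varrho=e^{-C_0}u_0\mathbf 1_B$ is admissible for $t\le1$, and $-\mathbf k*\varrho(x)$ points into the cone. So the backward trajectory from $x$ enters $\Omega_0$ immediately.

Next, let $\lambda\ge1$ and $\sigma\ge0$ be Lipschitz functions of $t$ with $\sigma'\ge\lambda$. Consider
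$$u_+(t,x)=\lambda(t)\,u(\sigma(t),x),\qquad\Omega_+(t)=\Omega(\sigma(t)).\tag{2.3}$$
A $u_+$-path, reparametrized by $\sigma$, is a $u$-path. So (2.3) is a supersolution provided that, at time $\sigma(t)$ and in $\Omega(\sigma(t))$,
$$\lambda'u+\lambda(\sigma'-1)u_t+\lambda f(u)-f(\lambda u)\ge0.\tag{2.4}$$
Since $u_t\ge-C_0u$ and $f(\lambda u)\le\lambda f(u)$, this holds for the choice
$$\lambda'=C_0\lambda(\lambda-1),\quad\sigma'=\lambda,\quad\lambda(0)=e^{C_0\tau}+\tau,\quad\sigma(0)=\tau.\tag{2.5}$$
As $\tau\to0$, we have $\lambda\to1$ and $\sigma(t)\to t$ uniformly on bounded intervals. Moreover,
$$\overline{\Omega_0}\subset\Omega_+(0),\qquad u_+(0)\ge u_0+\eta_\tau\ \text{ on a neighbourhood of }\overline{\Omega_0},\tag{2.6}$$
for some $\eta_\tau>0$. By Lemma 2.1, any other solution $\tilde u$ satisfies $\tilde u\le u_+$. Letting $\tau\to0$ gives $\tilde u\le u$, and uniqueness follows by symmetry.

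### The dichotomy

**Lemma 2.3.** *For $\varepsilon\in(0,\frac12)$ there are $L,K$ with the following property. If $B_L(x)\subset\Omega(t)$ and $u(t)\ge\eta$ on $B_L(x)$, where $0<\eta<1$, then $u(t',x)\ge1-\varepsilon$ for all $t'\ge t+K|\ln\eta|$.*

*Proof.* Define $\varepsilon'>0$ by $2d\varepsilon'=f(1-\varepsilon)/(1-\varepsilon)$. Let $\Psi(y)$ be the average of $\cos(y\cdot\theta/l)$ over unit vectors $\theta$. This Bessel function is positive on a ball $B_L$ and nonpositive on $B_{L+r}\setminus B_L$, with $L$ and $r$ proportional to $l$. Also
$$\mathbb E[\Psi(y+Z);|Z|\le r]=\Psi(y)\,\mathbb E[\cos(Z_1/l);|Z|\le r].$$
So for large $l$, the function $\psi=\Psi\mathbf 1_{B_L}$ satisfies $J*\psi\ge(1-\varepsilon')\psi$, and $0\le\psi\le\psi(0)=1$.

Let $\alpha'=f(\alpha)-d\varepsilon'\alpha$ with $\alpha(t)=\eta$. Since $f(\alpha\psi)\ge\psi f(\alpha)$, comparison on given domains yields $u\ge\alpha\,\psi(\cdot-x)$. Finally, $\alpha'\ge d\varepsilon'\alpha$ while $\alpha\le1-\varepsilon$. ∎

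Let $\Omega_\infty=\bigcup_t\Omega(t)$. If $\Omega_\infty=\mathbb R^N$, Lemma 2.3 and (2.2) give $u\to1$ locally uniformly. If $f'(0)\ge d$, spreading follows by comparison with a small radial solution. Assume now that $f'(0)<d$.

*Suppose $u\not\to0$ in $L^1_{\rm loc}$.* Call $x_0\in\Omega_\infty$ *persistent* if $\limsup_t\int_{B_\varepsilon(x_0)}u>0$ for all $\varepsilon>0$. Since $u$ is bounded, $\limsup_t\int_Ku>0$ for some compact $K\subset\Omega_\infty$. Hence a persistent point $x_0$ exists.

Choose $\varepsilon<r_0/4$ and $t_1$ with $\overline{B_{2\varepsilon}(x_0)}\subset\Omega(t_1)$, and let $\varrho=u\mathbf 1_{B_\varepsilon(x_0)}$. On $2\varepsilon\le|x-x_0|\le r_0/2$, the outward component of $\mathbf k*\varrho$ is at least $c\int\varrho\,dy$. By (2.2), $\iint\varrho\,dy\,dt=\infty$. So backward trajectories from $B_{r_0/2}(x_0)$ at a late time meet $\overline{B_{2\varepsilon}(x_0)}$ after time $t_1$. Thus $B_{r_0/2}(x_0)\subset\Omega_\infty$, and by (2.2) all its points are persistent. Repeating the argument gives $\Omega_\infty=\mathbb R^N$. By Lemma 2.3, this case occurs whenever $\Omega_0$ contains a large ball.

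*Suppose $u\to0$ in $L^1_{\rm loc}$.* Since
$$u_t\le dJ*u-(d-f'(0))u,\tag{2.7}$$
the convergence is locally uniform. We claim that the self-adjoint operator $\mathcal Aw=dJ*w+(f'(0)-d)w$ on $L^2(\Omega_\infty)$ is nonpositive. Otherwise its compression to some $L^2(\Omega(t_1))$, where convolution is compact, has a top eigenvalue $\lambda_1>0$ with an eigenfunction $\psi\ge0$. Then $\frac d{dt}\int u\psi\ge(\lambda_1-o(1))\int u\psi>0$ for large $t$, a contradiction.

So $e^{t\mathcal A}u_0$ converges in $L^2$. It dominates $u$, hence $u\to0$ in $L^2$. Then $J*u\to0$ uniformly, and (2.7) gives $u\to0$ uniformly. Theorem A is proved. ∎

## 3. Semi-waves and their linearization

In Sections 3–7 we assume $\mathbb E|Z|<\infty$. Functions on $[0,\infty)$ are extended by zero. Let $\mathsf Y=C_b[0,\infty)$ and $\mathsf X=\{v\in C_b^1[0,\infty):v(0)=0\}$, and define
$$Lv=c_0v'-d\,j*v+dv-f'(\varphi)v.$$
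Differentiating (1.1) gives $L\varphi'=0$, so $c_0\varphi''\ge-C\varphi'$. Since $c_0\varphi'(0)=d\,j*\varphi(0)>0$, we have $\varphi'>0$ on $[0,\infty)$.

**Lemma 3.1.** *$L:\mathsf X\to\mathsf Y$ is an isomorphism. If $v\in C_b^1[0,\infty)$, $v(0)\ge0$ and $Lv\ge0$, then $v\ge0$.*

*Proof.* The function $L\varphi=f(\varphi)-\varphi f'(\varphi)$ is nonnegative, and it is at least $|f'(1)|/2$ on some $[S,\infty)$. For $w=A\varphi+(2-e^{-bs})\varphi'$ we have
$$Lw\ge A\,L\varphi+e^{-bs}\big(c_0b\varphi'-d\|\varphi'\|_\infty\big).$$
Choose $b$ so that the bracket is positive on $[0,S]$, and then choose $A$ large. After scaling, $Lw\ge2$, and $w$ lies between two positive constants.

Let $\lambda\ge0$, $(L+\lambda)v\ge0$ and $v(0)\ge0$. Suppose $k=\sup(-v/w)>0$. Then $y=v+kw\ge0$ satisfies $y(0)>0$ and $c_0y'+Cy\ge k$. So $\inf y>0$, contradicting the definition of $k$.

This maximum principle gives $\|v\|_\infty\le C\|(L+\lambda)v\|_\infty$ on $\mathsf X$, uniformly in $\lambda\ge0$. For large $\lambda$, a Neumann series inverts $L+\lambda$. The method of continuity finishes the proof. ∎

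By the implicit function theorem there is a $C^2$ curve $c\mapsto\varphi_c\in\mathsf X$ through $\varphi$, defined on a compact interval $I$ around $c_0$, with
$$c\varphi_c'=d\,j*\varphi_c-d\varphi_c+f(\varphi_c).$$
Let $L_c$ be the linearization at $\varphi_c$. For small $I$ we have $L_cw\ge1$, so Lemma 3.1 holds for $L_c$ uniformly. From $L_c\varphi_c'=0$ and $L_c\partial_c\varphi_c=-\varphi_c'$ we get $\varphi_c'\ge0$ and $\partial_c\varphi_c\le0$. The limit $\varphi_c(\infty)$ is a zero of $f$ near $1$, so it equals $1$. The function $M(c)=\int_0^\infty a\varphi_c$ is $C^2$ and nonincreasing.

Since $\mathbb E|Z_1|<\infty$, the function $j*\varphi_c-\varphi_c$ is integrable on $\mathbb R$ with integral $0$. Its integral over $(-\infty,0)$ is $M(c)$. Integrating the equation therefore gives $\int_0^\infty f(\varphi_c)=c+dM(c)$. As $f'<0$ near $1$ and the profiles are ordered, it follows that
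$$\int_0^\infty s\varphi_c'(s)\,ds=\int_0^\infty(1-\varphi_c)\le C,\qquad\|\varphi_c-\varphi_{c'}\|_{L^1}\le C|c-c'|.\tag{3.1}$$

Let $G(s)=\mathbb E[Z_1\varphi(s+Z_1)]\ge0$ and $\chi=dL^{-1}G\ge0$. The constants of Theorem B are
$$\beta=\frac{\mu}{1-\mu M'(c_0)}=\frac{\mu^2}{c_0}\frac{dc_0}{d\mu},\qquad\kappa=\frac{\beta\Gamma}{2c_0},\qquad\Gamma=\int_0^\infty\!\big[a\chi+s\,\mathbb E(Z_1-s)^+\varphi'\big]ds>0.\tag{3.2}$$

## 4. A curved front with integrable error

Let $\mathcal E_0(R)=\mathbb E\min(1,|Z|^2/R^2)$. This function is nonincreasing, it is at least $cR^{-2}$ for $R\ge1$, and $\int_0^\infty\mathcal E_0=2\mathbb E|Z|$. By (1.2), $F(R)=\mathbb E[R\,\Psi_0(|Z|/R)]$ for a function $\Psi_0$ with $0\le\Psi_0(\tau)-\tau\Psi_0'(\tau)\le C\min(1,\tau^2)$. So $D\in C^1$ and $|D'|\le C\mathcal E_0$.

Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. Write $\mathbb E_R[\,\cdot\,]=\mathbb E[\zeta(|Z|/R)\,\cdot\,]$, and put
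$$b_R(s)=\mathbb E_R[Z_1;Z_1>s],\qquad \tilde b_R(s)=\mathbb E_R[Z_1-2s;Z_1>s].$$
The function $b_R$ is even and nonincreasing in $|s|$, and $|\tilde b_R|\le b_R\le m$ for $s\ge0$.

For a radial $u$ written as a function of the depth $s=R-|x|$, we have $Q_R[u]=\int_0^\infty a_Ru\,ds$, where
$$a_R(s)=(1-s/R)^{N-1}\,\mathbb P(|x+Z|>R)\quad(0\le s\le R),\qquad a_R(s)=0\quad(s>R).$$

**Lemma 4.1.** *Uniformly in $x\in\mathbb R^N$ and $R'\in[R/2,R]$, with $s=R'-|x|$,*
$$\mathbb P(|x+Z|<R')=1-a(s)-\frac\nu{R'}b_R(s)+O(\mathcal E_0(R)).\tag{4.1}$$
*Moreover,*
$$\Big\|a_R-a-\frac\nu R\tilde b_R\Big\|_{L^\infty(0,\infty)}+\frac1R\|a_R-a\|_{L^1(0,R)}\le C\mathcal E_0(R).\tag{4.2}$$

*Proof.* Condition on $|Z|=\rho$. It suffices to obtain errors $O(\min(1,\rho^2/R^2))$. If $\rho>R/8$, every term is $O(1)$, thanks to the cutoff. Let $\rho\le R/8$. If $N=1$ or $|s|>\rho$, then (4.1) holds without error.

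Otherwise put $\tau=s/\rho$. The event $|x+Z|<R'$ is
$$\hat Z\cdot\hat x<\tau-\epsilon(1-\tau^2),\qquad\epsilon=\frac\rho{2|x|}=\frac{\rho}{2R'}+O(\rho^2/R^2),\quad\epsilon\le\tfrac16.$$
The distribution function $P$ of $\hat Z\cdot\hat x$ has derivative $k_N(1-\tau^2)^{\nu-1}$. Between $\tau$ and $\tau-\epsilon(1-\tau^2)$, the distance to $\{\pm1\}$ changes by a bounded factor, so $(1-\tau^2)^2|P''|\le C$ there. By Taylor's formula the probability is
$$P(\tau)-\frac\rho{2R'}k_N(1-\tau^2)^\nu+O(\rho^2/R^2).$$
Since $\mathbb E[Z_1\mathbf 1_{Z_1>s}\mid|Z|=\rho]=\rho k_N(1-\tau^2)^\nu/(2\nu)$, this proves (4.1).

For (4.2), all conditional terms vanish when $s>\rho$. For $0\le s\le\rho$, use (4.1) and $(1-s/R)^{N-1}=1-2\nu s/R+O(\rho^2/R^2)$. This gives the first bound. It also shows that, conditionally, $a_R-a=O(\rho/R)$ on an interval of length $\rho$, which gives the second. ∎

**Proposition 4.2.** *For large $R$ there are a $C^1$ function $V(R)$ and a radial function $U(R,\cdot)$ with values in $[0,1]$, vanishing outside $B_R$ and Lipschitz in $R$, such that*
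$$|V\partial_RU-\mathcal N[U]|\le\mathcal E(R)\ \text{ in }B_R,\qquad|V-\mu Q_R[U]|\le\mathcal E(R).\tag{4.3}$$
*Here $\mathcal E$ is nonincreasing and integrable at infinity. As $R\to\infty$, both $U-\varphi(R-|x|)$ and $\partial_RU-\varphi'(R-|x|)$ tend to $0$ uniformly in $B_R$, and*
$$V(R)=c_0-\beta\Big(D(R)+\frac{\nu\Gamma}R\Big)+O\big(D(R)^2+R^{-2}\big).\tag{4.4}$$

*Proof.* **Construction.** For $c\in I$ define
$$G_{c,R}(s)=b_R*\varphi_c'(s)=\mathbb E_R[Z_1\varphi_c(s+Z_1)],\qquad\chi_{c,R}=dL_c^{-1}G_{c,R}\ge0,$$
$$\Gamma(c,R)=\int_0^\infty\big[a(s)\zeta(s/R)\chi_{c,R}(s)+\tilde b_R(s)(1-\varphi_c(s))\big]ds.$$
By Lemma 3.1 and (3.1), both $\chi_{c,R}\in\mathsf X$ and $\Gamma(c,R)$ are bounded and $C^1$ in $(c,R)$, with $\partial_c=O(1)$ and $\partial_R=O(1/R)$.

The function $c-\mu M(c)$ vanishes at $c_0$ and has derivative at least $1$. So for large $R$ the equation
$$c=\mu\Big[M(c)-D(R)-\frac\nu R\Gamma(c,R)\Big]\tag{4.5}$$
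has a unique solution $c=V(R)\in I$. It satisfies $|V-c_0|\le C(D+1/R)$ and $|V'|\le C\mathcal E_0$.

With $c=V(R)$ and $s=R-|x|$, set
$$U=\varphi_c(s)-\frac\nu R\zeta(s/R)\chi_{c,R}(s),\qquad\mathcal E(R)=C\big[\mathcal E_0(R)+1-\varphi_{\max I}(R/8)\big].$$
By (3.1), $\mathcal E$ is integrable. Since $0\le\chi_{c,R}\le C\min(1,s)\le C'\varphi_c$, we have $0\le U\le1$ for large $R$. In $B_R$,
$$\partial_RU=\varphi_c'-\frac\nu R\zeta(s/R)\chi_{c,R}'+O(\mathcal E).$$
This proves the convergence statements.

**The interior error.** Write $\varphi_c(R-|x|)=\int_0^\infty\mathbf 1_{|x|<R-\eta}\,\varphi_c'(\eta)\,d\eta$. For $\eta\le R/2$ apply (4.1) with $R'=R-\eta$. Replacing $1/R'$ by $1/R$ costs $O(R^{-2})$ in total, by (3.1). The range $\eta>R/2$ has weight $O(\mathcal E)$. Thus
$$J*[\varphi_c(R-|\cdot|)]=j*\varphi_c(s)-\frac\nu RG_{c,R}(s)+O(\mathcal E).$$

Let $\tilde\chi(s)=\zeta(s/R)\chi_{c,R}(s)$, which is uniformly bounded and Lipschitz on $\mathbb R$. For $|Z|\le R/4$ we have
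$$\tilde\chi(R-|x+Z|)=\zeta(s/R)\chi_{c,R}(s-Z\cdot\hat x)+O\big((|Z|+|Z|^2)/R\big).$$
Indeed, if $|x|\le R/4$ both main terms vanish, and otherwise $|x+Z|=|x|+Z\cdot\hat x+O(|Z|^2/R)$. Hence
$$J*[\tilde\chi(R-|\cdot|)]=\zeta(s/R)\,j*\chi_{c,R}(s)+O(R\mathcal E_0).$$
Expanding $f(U)$ about $\varphi_c$, we obtain
$$V\partial_RU-\mathcal N[U]=\frac\nu R\big[dG_{c,R}-\zeta(s/R)L_c\chi_{c,R}\big]+O(\mathcal E)=\frac{\nu d}R\big(1-\zeta(s/R)\big)G_{c,R}+O(\mathcal E).$$
For $s\ge R/4$ we have $G_{c,R}(s)\le m(1-\varphi_c(R/8))+b_R(R/8)$, and $b_R(R/8)\le R\,\bar a(R/8)\le CR\mathcal E_0$. This proves the first part of (4.3).

**The flux error.** By (4.2) and (3.1),
$$Q_R[U]=F(R)-\int_0^\infty a_R(1-\varphi_c)-\frac\nu R\int_0^\infty a_R\tilde\chi=M(c)-D(R)-\frac\nu R\Gamma(c,R)+O(\mathcal E).$$
Now (4.5) gives the second part of (4.3).

**The expansion.** We have $\mathbb E[Z_1-2s;Z_1>s]=\frac d{ds}\big(s\,\mathbb E(Z_1-s)^+\big)$. So, after an integration by parts, $\Gamma$ is $\Gamma(c_0,R)$ with the cutoffs removed. Therefore
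$$|\Gamma(V,R)-\Gamma|\le C|V-c_0|+C\,\mathbb E[|Z|;|Z|>R/4].$$
If $\nu>0$, then (1.2) gives $D(R)\ge c\,\mathbb E[|Z|\min(1,|Z|^2/R^2)]$. Hence $\nu|\Gamma(V,R)-\Gamma|\le C(D+1/R)$ in every dimension. Expanding (4.5) at $c_0$ gives (4.4). ∎

Let $H$ solve $H'=V(H)$ with $H(0)$ fixed and large, and put $\Theta=H^{-1}$. Then $H'\to c_0$ and $\Theta'=1/V\to1/c_0$.

## 5. Barriers

**Lemma 5.1.** *There are constants $\bar q,C>0$ with the following property. For $0<q_0\le\bar q$, every sufficiently large $R_0$ (depending on $q_0$) and every $t_0$, there are a supersolution and a subsolution*
$$u_\pm=\big(U(R_\pm(t),x)\pm q(t)\big)^+\mathbf 1_{B_{R_\pm(t)}},\qquad\Omega_\pm=B_{R_\pm(t)},\qquad t\ge t_0,$$
*with $R_\pm(t_0)=R_0$, $q(t_0)=q_0$, $q\downarrow0$, and*
$$|\Theta(R_\pm(t))-\Theta(R_0)-(t-t_0)|\le Cq_0.\tag{5.1}$$

*Proof.* Choose $\delta>0$ and $q_*\in(0,\frac13)$ with $f'\le-2\delta$ on $[1-3q_*,1+q_*]$. Choose $S$ with $\varphi(S)\ge1-q_*$, and let $2\eta=\min_{[0,S]}\varphi'$. Fix $K\ge\mu m+\delta$ with $K\eta\ge\delta+\max_{[0,2]}|f'|$, and set $\bar q=\min(q_*,c_0/4K)$.

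Take $R_0$ so large that $\mathcal E(R_0)\le\delta q_0$ and $\int_{R_0}^\infty\mathcal E\le q_0$, and that for $R\ge R_0$,
$$|V-c_0|\le c_0/4,\qquad|U-\varphi|\le q_*,\qquad|\partial_RU-\varphi'|\le\min(\eta,\delta/K).$$
Define
$$q'=-\delta q+\tilde{\mathcal E}(t),\qquad\tilde{\mathcal E}(t)=\mathcal E\big(R_0+\tfrac{c_0}2(t-t_0)\big),\qquad R_\pm'=V(R_\pm)\pm Kq.$$
Since $\tilde{\mathcal E}$ is nonincreasing, $\tilde{\mathcal E}\le\delta q$ for all $t$. So $q\downarrow0$, and $\int q\le Cq_0$. This gives (5.1). Also $R_\pm'\ge c_0/2$, so $\mathcal E(R_\pm)\le\tilde{\mathcal E}$.

Where $u_\pm>0$, (4.3) gives
$$\pm\big(\partial_tu_\pm-\mathcal N[u_\pm]\big)\ge q\big(K\partial_RU-\delta-f'(\theta)\big)$$
for some $\theta$ between $U$ and $U\pm q$. At depth $s\le S$ this is nonnegative by the choice of $K$. At depth $s\ge S$ it is nonnegative because $K\partial_RU\ge-\delta$ and $f'(\theta)\le-2\delta$.

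Finally, $|\mu Q_{R_\pm}[u_\pm]-V(R_\pm)|\le\tilde{\mathcal E}+\mu mq\le Kq$. So Lemma 2.2 gives the conditions on paths. ∎

From now on $(u,\Omega)$ is a spreading solution. At a late time it lies above a subsolution from Lemma 5.1, because $u\to1$ locally uniformly. By (2.2) it also lies below a supersolution with a much larger $R_0$. Hence, for some $A$, all large $t$ and uniformly in $x$,
$$\begin{gathered}B_{H(t)-A}\subset\Omega(t)\subset B_{H(t)+A},\\ \varphi(H(t)-A-|x|)-o(1)\le u(t,x)\le\varphi(H(t)+A-|x|)+o(1).\end{gathered}\tag{5.2}$$

## 6. Uniform continuity in space and angle

**Lemma 6.1.** *There is $\eta>0$ such that $J*u\ge\eta$ in $\Omega(t)$ for all large $t$.*

*Proof.* All constants below are independent of $x$ and of large $t$. Paths have speed at most $v_0=\mu M_0\|\mathbf k\|_1$. By (5.2) there is $T_1\ge2$ such that
$$u\ge\tfrac12\quad\text{on }[t-1,t]\times\big(\Omega(t-T_1)+B_2\big).\tag{6.1}$$
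Let $x\in\Omega(t)$, and let $X$ be a $u$-path from $\Omega_0$ with $X(t)=x$.

*Step 1: $\omega:=|\mathbf k|*u(t,x)$ is bounded below.* If $|X(t-T_1)-x|\le1$, this follows from (6.1). Otherwise put $\Delta(s)=|X(t-s)-x|$. Since $u(t-s)\le e^{C_0s}u(t)$, (2.1) gives $\Delta'\le C(\omega+\ell(\Delta))$ on $[0,T_1]$. Thus $\int_0^1dr/(\omega+\ell(r))\le CT_1$. This integral diverges as $\omega\to0$, which proves the claim.

*Step 2: there is $r>0$ such that, for small $\tau$, the set $\Omega(t+\tau)$ contains a ball of radius $r\tau$ lying within distance $v_0\tau$ of $x$.* Consider the compact convex sets
$$\mathcal K(x')=\{\mu\,\mathbf k*\varrho(x'):0\le\varrho\le e^{-C_0}u(t,\cdot)\}.$$
These velocities are available throughout $[t,t+1]$. The width of $\mathcal K(x)$ in direction $n$ is
$$\mu e^{-C_0}\int|n\cdot\mathbf k(y)|\,u(t,x-y)\,dy.$$
The integral of $|\mathbf k|$ over $\{|n\cdot\hat y|<\epsilon\}$ tends to $0$ with $\epsilon$. So by Step 1 the width is bounded below uniformly in $n$. By John's ellipsoid theorem, $\mathcal K(x)$ contains a ball $B_{2r}(w)$ of fixed radius.

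By (2.1), $\mathcal K(x')\supset B_r(w)$ for $|x'-x|\le v_0\tau$, if $\tau$ is small. By Filippov's measurable selection lemma, the segments from $x$ with constant velocity in $B_r(w)$ are $u$-paths on $[t,t+\tau]$. Their endpoints fill the required ball.

*Step 3.* Fix such a $\tau\le1$ with $3v_0\tau<\min(r_0,1)$, and fix $n$ with $n\tau\ge T_1$. Apply Step 2 at $(t-i\tau,X(t-i\tau))$ for $i=n,n-1,\dots,2$. This gives a chain of balls of radius $r\tau$ in $\Omega(t-\tau)$. By (6.1), $u(t-\tau)\ge\frac12$ on the first ball. The last ball lies in $B_{r_0}(x)$. The chain principle bounds $u(t)$ below on the last ball, and hence bounds $J*u(t,x)$ below. ∎

Fix $\varepsilon_*,\delta_1>0$ such that $f(u)-uf'(\theta)\ge\delta_1u$ whenever $|u-1|,|\theta-1|\le2\varepsilon_*$.

**Lemma 6.2.** *There are $t_0,\eta'>0$ and a function $\gamma(t)\downarrow0$ such that, for $t>T_0(x):=\max(t_0,T(x))$,*
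$$u_t\ge-\gamma u,\qquad\text{and}\qquad u_t\ge\eta'-\gamma u\ \text{ wherever }|u-1|>\varepsilon_*.$$

*Proof.* By (5.2), for large $t_0$ there is $T_2$ such that $|u-1|\le\varepsilon_*$ whenever $t\ge T_0(x)+T_2$. Let $\gamma=C_0e^{-\delta_2(t-t_0)}$, where $\delta_2\le\delta_1$ will be chosen small. The bounded function $y=u_t+\gamma u$ vanishes outside $\Omega(t)$. For $t>T_0(x)$ it satisfies
$$y_t=dJ*y+(f'(u)-d)y+\Sigma,\qquad\Sigma=\gamma\big(f(u)-uf'(u)-\delta_2u\big).$$
We have $\Sigma\ge-\delta_2C_0M_0$ always, and $\Sigma\ge0$ for $t\ge T_0(x)+T_2$.

At time $T_0(x)$, either $u=0$ or $\gamma=C_0$. In both cases (2.2) and Lemma 6.1 give $y(T_0(x)+,x)\ge d\eta$. Put $\Pi(t,s)=\exp\int_s^t(f'(u(\cdot,x))-d)$. For small $\delta_2$, Duhamel's formula gives
$$y(t,x)\ge\frac{d\eta}2\,\Pi(t,T_0(x))+d\int_{T_0(x)}^t\Pi(t,s)\,J*y(s,x)\,ds.$$
Gronwall's lemma for $\|y^-\|_\infty$ shows that $y\ge0$. The same inequality then gives $y\ge\eta'>0$ for $t\le T_0(x)+T_2$. ∎

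**Proposition 6.3.** *For each $\varepsilon>0$, every isometry $\mathcal I$ close enough to the identity in the Euclidean group satisfies*
$$|T(\mathcal Ix)-T(x)|\le\varepsilon,\qquad|u(t,\mathcal Ix)-u(t,x)|\le\varepsilon\qquad\text{for all }t\ge0,\ x\in\mathbb R^N.$$

*Proof.* Let $K=\max(1,\delta_1M_0/\eta')$. Choose $t_1>t_0$ with $\gamma(t_1)M_0\le\eta'/2$ and $4K\gamma(t_1)\le\delta_1$. For small $\tau>0$, define $\lambda,\sigma$ by (2.5) on $[0,t_1]$, and continue them by
$$\lambda'=-\tfrac{\delta_1}2(\lambda-1),\qquad\sigma'=1+K(\lambda-1)\qquad(t>t_1).$$
As $\tau\to0$, both $\lambda-1$ and $\sigma(t)-t$ tend to $0$ uniformly on $[0,\infty)$.

For $t>t_1$, the left side of (2.4) divided by $\lambda-1$ is
$$-\frac{\delta_1}2u+\lambda Ku_t+\frac{\lambda f(u)-f(\lambda u)}{\lambda-1}.$$
The last term is always nonnegative. Where $|u-1|>\varepsilon_*$, we have $u_t\ge\eta'/2$, so the sum is nonnegative by the choice of $K$. Where $|u-1|\le\varepsilon_*$, the last term is at least $\delta_1u$ and the middle term is at least $-\delta_1u/2$. So (2.3) is a supersolution for all $t\ge0$.

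The pair $(u(t,\mathcal I^{-1}x),\mathcal I\Omega(t))$ is a solution. By (2.6), it starts below this supersolution if $\mathcal I$ is close to the identity. Lemma 2.1 gives
$$\mathcal I\Omega(t)\subset\Omega(\sigma(t)),\qquad u(t,\mathcal I^{-1}x)\le\lambda(t)u(\sigma(t),x).$$
The same holds for $\mathcal I^{-1}$. Since $u_t$ is bounded, the proposition follows. ∎

## 7. Proof of Theorem B

### 7.1 Limits at the front

For $e\in S^{N-1}$ put
$$v_r(t,y,e)=u(\Theta(r)+t,(r+y)e),\qquad\tau_r(y,e)=T((r+y)e)-\Theta(r).$$
These functions are locally bounded by (5.2). They are equicontinuous by Proposition 6.3, applied to translations and rotations. Let $\mathcal L$ be the set of their locally uniform limits $(v,\tau)$ along sequences $r_n\to\infty$. It is nonempty and compact. Since $\Theta'\to1/c_0$, it is invariant under the shifts
$$(v,\tau)\mapsto\big(v(t+b/c_0,y+b,e),\ \tau(y+b,e)-b/c_0\big),\qquad b\in\mathbb R.\tag{7.1}$$

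Fix $(v,\tau)\in\mathcal L$ and a direction $e$, and drop $e$ from the notation. Locally uniformly in $(t,x)$,
$$u(\Theta(r_n)+t,r_ne+x)\to v(t,x\cdot e),\qquad T(r_ne+x)-\Theta(r_n)\to\tau(x\cdot e).$$
Passing to the limit gives three properties.

* **(a)** $v=0$ for $t\le\tau(y)$, and $v_t=d\,j*v-dv+f(v)$ for $t>\tau(y)$.
* **(b)** $\varphi(c_0t-y-A)\le v\le\varphi(c_0t-y+A)$.
* **(c)** There is a Lipschitz function $Y$ on $(-\infty,\tau(0)]$ with $Y(\tau(0))=0$, $\tau(Y(t))\le t$, and $\dot Y\le\mu\int_0^\infty a(s)v(t,Y-s)\,ds$.

To obtain (c), take $u$-paths $X_n$ from $\Omega_0$ that reach $r_ne$ at time $T(r_ne)+1/n$. A subsequence of $X_n(\Theta(r_n)+t)-r_ne$ converges locally uniformly. Let $Y$ be the $e$-component of the limit. Then pass to the limit in $T(X_n(t))\le t$ and in $e\cdot\dot X_n\le\mu\Phi[u](X_n,e)$, using dominated convergence.

**Lemma 7.1.** *Suppose (a)–(c) hold, $\tau(0)=0$, and $\tau(y)\ge y/c_0$ for all $y$. Then $v=\varphi(c_0t-y)$ for $t\le0$, and $\tau(y)=y/c_0$ for $y\le0$.*

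*Proof.* Put $z_b=\varphi(c_0t-y+b)-v$. By (b), there is a least $b\ge0$ with $z_b\ge0$ on $\mathbb R^2$. Suppose $b>0$.

Choose $S$ so large that, for $t\ge\tau(y)+S$, both $v$ and $\varphi(c_0t-y)$ lie in an interval around $1$ where $f'\le-\delta<0$. At $t=\tau(y)$ we have $z_b\ge\varphi(b)$, and afterwards $\partial_tz_b\ge-Cz_b$. So $z_b\ge\varphi(b)e^{-CS}$ for $\tau(y)\le t\le\tau(y)+S$. Hence $z_{b-\epsilon}\ge0$ on $\{t\le\tau(y)+S\}$ for some $\epsilon\in(0,b)$.

On the remaining set, $\partial_tz_{b-\epsilon}=d\,j*z_{b-\epsilon}-(d+\theta)z_{b-\epsilon}$ with a coefficient $\theta\ge\delta$. If $\inf z_{b-\epsilon}=-\iota<0$, integrating from $t=\tau(y)+S$ gives $z_{b-\epsilon}\ge-d\iota/(d+\delta)$ everywhere, which is absurd. So $z_{b-\epsilon}\ge0$, contradicting the choice of $b$. Thus $z:=z_0\ge0$.

Let $\Delta(t)=c_0t-Y(t)$. By (c) and the hypothesis, $\Delta\ge0$ and $\Delta(0)=0$. By (c) and (1.1),
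$$\dot\Delta\ge\mu\int_0^\infty a(s)\big[\varphi(s)-\varphi(s+\Delta)+z(t,Y-s)\big]ds\ge-C\Delta+\mu\int_0^\infty a(s)z(t,Y-s)\,ds.$$
Hence $\Delta\equiv0$ for $t\le0$, and the last integral vanishes. So for each $t\le0$, $z(t,y)=0$ for $y$ slightly less than $c_0t$.

At any zero of $z$ with $y<c_0t$ we have $v>0$, so $t>\tau(y)$. There $z_t=0$, because $z\ge0$, and the equations give $j*z=0$. As $j>0$ near $0$, the zero set of $z(t,\cdot)$ is open and closed in $(-\infty,c_0t)$. Thus $z\equiv0$ for $t\le0$. The statement about $\tau$ follows from (a). ∎

**Lemma 7.2.** *$\mathcal L$ contains an element of the form*
$$v=\varphi(c_0t-y+\xi(e)),\qquad\tau=(y-\xi(e))/c_0,\qquad\xi\in C(S^{N-1}).\tag{7.2}$$

*Proof.* By Zorn's lemma, $\mathcal L$ contains a minimal nonempty compact invariant set $\mathcal M$. Fix $e$, and choose an element of $\mathcal M$ minimizing $\tau(0,e)$. By invariance, $\tau(y,e)\ge\tau(0,e)+y/c_0$ for all $y$. After a translation in time, Lemma 7.1 applies.

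Letting $b\to-\infty$ in (7.1) along a subsequence, we obtain an element of $\mathcal M$ that has the form (7.2) in this direction $e$, for all $(t,y)$. The elements with this property form a closed invariant subset of $\mathcal M$. By minimality it is all of $\mathcal M$.

Since $e$ was arbitrary, every element of $\mathcal M$ has the form (7.2) in every direction. The function $\xi=-c_0\tau(0,\cdot)$ is continuous. ∎

### 7.2 Convergence for all times

Let $r_n\to\infty$ produce the limit (7.2), and put $t_n=\Theta(r_n)$ and $s_n(x)=r_n+\xi(\hat x)-|x|$. Fix a small $\varepsilon>0$. Combining Lemma 7.2 with (5.2), we have
$$\sup_x|u(t_n,x)-\varphi(s_n(x))|\to0,\qquad\{s_n>\varepsilon\}\subset\Omega(t_n)\subset\{s_n>-\varepsilon\}\ \text{ for large }n.$$

By uniform continuity there is $B$ such that
$$|\xi(e')-\xi(e)|\le\varepsilon+B(1-e\cdot e')\qquad\text{for all }e,e'.$$
For each $e$, consider the two balls with centres $\mp Be$ and radii $R_0^\pm=r_n+\xi(e)\pm(B+3\varepsilon)$. For $|x|\ge r_n/2$ we have $|x\pm Be|=|x|\pm B\,\hat x\cdot e+o(1)$. Hence, uniformly in $e$,
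$$R_0^+-|x+Be|\ge s_n(x)+2\varepsilon-o(1),\qquad R_0^--|x-Be|\le s_n(x)-2\varepsilon+o(1).$$
For $|x|\le r_n/2$ all these depths tend to infinity.

So for one large $n$ and all $e$, the barriers of Lemma 5.1 with these centres and radii, and with $q_0=\varepsilon$, enclose the solution at time $t_n$. By Lemma 2.1 they enclose it for all $t\ge t_n$. If $n$ is large enough, (5.1) and $V\to c_0$ give
$$R_\pm(t)=H(t)+\xi(e)\pm B+O(\varepsilon)\qquad(t\ge t_n),$$
with a constant independent of $\varepsilon$, $B$ and $e$.

At $x=re$ with $r\ge B$, the depth in either ball is therefore $H(t)+\xi(e)-r+O(\varepsilon)$. Since $q\to0$ and $U-\varphi\to0$, both convergence statements of Theorem B hold with error $O(\varepsilon)$ for large $t$. As $\varepsilon$ is arbitrary, they are proved.

### 7.3 The expansion of $H$

By (4.4),
$$c_0\Theta'(R)=1+\frac\beta{c_0}D(R)+\frac{(N-1)\kappa}R+O\big(D(R)^2+R^{-2}\big).$$
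Integrating and setting $R=H(t)$ gives
$$c_0t=H+(N-1)\kappa\ln H+\frac\beta{c_0}\int_0^HD+\int_{H(0)}^HO(D^2+r^{-2})\,dr+\mathrm{const}.$$
By (1.2) and Fubini's theorem, $\int_0^\infty D=C_N\,\mathbb E|Z|^2$ with $C_N>0$. Also $H\sim c_0t$.

If $\mathbb E|Z|^2<\infty$, both integrals converge, which gives statement 1. Otherwise, since $D\downarrow0$, the error integral is $o(\int_0^HD)$ and $\int_0^HD\sim\int_0^{c_0t}D$. This gives statement 2. ∎

## 8. Proof of Theorem C

By Lemma 2.1, a spreading solution lies between two spreading radial solutions, the smaller one started at a later time. So it suffices to prove $h'\sim\mu F(h)$ for a spreading radial solution. By (2.2), $h'\le(\mu+o(1))F(h)$. We prove the lower bound.

Put $m_1(r)=\mathbb E[|Z|;|Z|\le r]$ and $\Lambda(r)=\int_0^r\bar a=m_1(r)+r\bar a(r)$. By (1.2), $F\asymp\Lambda$. In particular $F(R)\to\infty$, $F(R)/R\to0$, and $F(2R)\le CF(R)$.

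**Lemma 8.1.** *For each small $\delta>0$ and all large $R$, there is $\rho\le R/4$ with*
$$F(R)\big(1+|\ln p(\rho)|\big)\le\delta\rho,\qquad m_1(\rho)\le\delta F(R).$$

*Proof.* Write $F=F(R)$. If $m_1(R/4)\le\delta F$, take $\rho=R/4$. For small $\delta$, the bound $F\le C\Lambda(\rho)$ gives $F\le2C\rho\,\bar a(\rho)$, and (1.3) finishes this case.

Otherwise choose $\rho_*<R/4$ with $m_1(\rho_*)=\delta F$. Put $\rho_i=2^iF$. Fix $i_0\ge3$ so that $1+\ln(2^{2i+1}/\delta)\le\delta2^i$ for all $i\ge i_0$. Since $m_1(r)=o(r)$, we have $m_1(\rho_{i_0})\le\delta F/2$ for large $R$. Hence
$$\sum_{i\ge i_0,\ \rho_i<\rho_*}2\rho_i\,p(\rho_i)\ge\delta F/2.$$
Some term of this sum is at least $2^{-i}\delta F$, which means $p(\rho_i)\ge2^{-2i-1}\delta$. Take $\rho=\rho_i$. ∎

Fix $\varepsilon\in(0,\frac12)$, and take $L$ from Lemma 2.3. Write $T(r)=h^{-1}(r)$. Let $S(r)<\infty$ be the first time from which $u\ge1-\varepsilon$ on $B_r$ forever. Fix a small $\delta$, let $R$ be large, and take $\rho$ from Lemma 8.1. Note that $\rho\ge F(R)/\delta\to\infty$.

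**A recursion.** Let $r\ge R$ and $|x|\le r+L$. Every jump $z$ with $\rho<|z|\le2\rho$ and $|\hat z+\hat x|\le\frac18$ satisfies $|x+z|<r-\rho/2$. So $J*u\ge c\,p(\rho)$ on $B_{r+L}$ after time $S(r-\rho/2)$. By (2.2) and Lemma 2.3,
$$S(r)\le\max\{S(r-\rho/2),\,T(r+L)\}+\tau,\qquad\tau=K_\varepsilon\big(1+|\ln p(\rho)|\big).\tag{8.1}$$

While $R\le h\le9R$, we have $h'\le C_1F(R)$. By Lemma 8.1, the front advances at most $\vartheta\rho$ in time $\tau$, where $\vartheta=C_1K_\varepsilon\delta$. We take $\delta$ so small that $\vartheta\le1/30$.

Put $\Delta_R=R/(C_1F(R))$, a lower bound for the time needed to advance a distance $R$. For $R<r\le8R$, iterate (8.1) at most $15R/\rho$ times. This yields
$$S(r)\le\max\{S(R)+\Delta_R/2,\ T(r+L)+\tau\}.\tag{8.2}$$

**The population catches up with the front.** Let $E(R)=S(R)-T(3R/2)$. Taking $r=2R$ in (8.2) gives
$$E(2R)\le\max\{E(R)-\Delta_R,\,0\}.$$
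Since $\Delta_R\to\infty$, we have $E(R)\le0$ for all large $R=2^k$. For such $R$, $S(R)+\Delta_R/2\le T(2R)$. So (8.2) becomes
$$S(r)\le T(r+W)\qquad(2R\le r\le8R),\qquad W=L+\vartheta\rho\le2\vartheta\rho.$$

**The flux.** For large $t$ choose $R=2^k$ with $3R\le h(t)\le6R$. Then $u\ge1-\varepsilon$ on $B_{h(t)-W}$. Since $a_h(s)\le\bar a(s)$,
$$h'\ge\mu(1-\varepsilon)\big(F(h)-\Lambda(W)\big).$$
Moreover,
$$\Lambda(W)\le m_1(\rho)+W\bar a(\rho)\le\delta F(R)+2\vartheta\Lambda(R)\le\varepsilon F(h),$$
if $\delta$ was chosen small enough. Hence $\liminf h'/F(h)\ge\mu(1-\varepsilon)^2$. This proves the asymptotic formula.

**Failure without (1.3).** Take $f'(0)\ge d$, radial data, and $J=\sum_{i\ge0}2^{-i-1}J_i$. Here the $J_i$ are uniformly bounded continuous radial probability densities. The density $J_0$ is compactly supported with $J_0(0)>0$. For $i\ge1$, $J_i$ is supported in $R_i\le|z|\le R_i+1$, where the increasing radii $R_i\ge2^i$ are chosen inductively. Then $\mathbb E|Z|=\infty$.

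While $2h<R_i$, only $J_0,\dots,J_{i-1}$ act inside $B_h$. Hence $u\le\min(M_0,e^{C_i(1+t)-|x|})$, where $C_i$ denotes constants independent of $R_i,R_{i+1},\dots$. Since $\frac d{dt}|B_h|\le\mu\int u$, we get $h\le C_i(1+t)^2$.

On the other hand, $F(r)\ge2^{-i-1}r/N$ for $2r<R_i$. So $\int_1^{h(t)}dr/F\le C_i\ln(2+t)$ during this period. Choose $t_i\ge i$ with $C_i\ln(2+t_i)\le t_i/i$, and then $R_i>2C_i(1+t_i)^2$. The solution spreads, but $\int_1^{h(t_i)}dr/F=o(t_i)$. ∎

**What remains open.** For general ranges, Theorem A does not assert that the range stays bounded when $u\to0$; this is known for intervals and balls [1, 4]. We also do not determine the acceleration rate when (1.3) fails.
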